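\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Reg}{\mathcal R}
\newcommand{\dH}{\,d\mathcal H^{n-1}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[The P\'olya--Szeg\H o principle for anisotropic Hessian integrals]
{A short proof of the P\'olya--Szeg\H o principle for anisotropic Hessian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Della Pietra, Gavitone and Xia proved that symmetrization with respect to a
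mixed volume does not increase the anisotropic Hessian integral of a
quasi-convex function. We give a short proof of their inequality. All the
identities it requires come from computing in two ways the volume of the image
of a sublevel set under a map $x\mapsto x+sX(x)$. No Newton transformations,
mixed discriminants or variation formulas are used. We also characterize
equality. The radial symmetry of extremals asserted in the original theorem
needs additional hypotheses, under which we prove it.

\medskip
\noindent{\bf MSC 2020:} 35A23, 52A39, 35J60.\\
{\bf Keywords:} P\'olya--Szeg\H o principle, Steiner formula, mixed volumes,
anisotropic Hessian operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schwarz symmetrization replaces the level sets of a function by concentric
balls of the same volume. By the P\'olya--Szeg\H o principle \cite{PS}, the
Dirichlet integral does not increase in the process.

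Talenti \cite{Ta} found an analogous principle for the Monge--Amp\`ere integral
in the plane, in which the perimeter of the level sets is preserved instead of
their area. Tso \cite{Tso} treated the integrals $\int(-u)S_k(\nabla^2u)$ in
every dimension by preserving the $(k-1)$-th quermassintegral; see also
Trudinger \cite{Tr}. The anisotropic theory, where the Wulff balls of a norm $F$
take the place of Euclidean balls, was developed by Alvino, Ferone, Lions and
Trombetti \cite{AFLT} for $k=1$, and by Della Pietra and Gavitone \cite{DG} for
$n=k=2$.

The general case is due to Della Pietra, Gavitone and Xia \cite{DGX}. Let $u$ be
a quasi-convex function of class $C^n$ in a bounded convex domain
$\Omega\subset\R^n$, vanishing on the boundary. For $1\le k\le n$ put
\[
 A_F[u]=D\big[\nabla(\tfrac12F^2)(\nabla u)\big],\qquad
 I_{k,F}[u,\Omega]=\int_\Omega(-u)\,S_k(A_F[u])\,dx .
\]
Let $u^*_{k-1,F}$, defined on a Wulff ball $\Omega^*_{k-1,F}$, be the function
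whose sublevel sets are concentric Wulff balls with the same $(k-1)$-th mixed
volume as those of $u$. The main theorem of that paper
\cite[Theorem 3.10]{DGX} states that
\begin{equation}\label{main}
 I_{k,F}[u,\Omega]\ \ge\ I_{k,F}[u^*_{k-1,F},\Omega^*_{k-1,F}].
\end{equation}

Most of the work in \cite{DGX} lies in expressing the left-hand side through
the curvatures of the level sets. This involves a recursion for the Newton
transformations of non-symmetric matrices, their divergence-free property, a
calculation with mixed discriminants, and a pointwise formula for the
anisotropic curvatures. The representation of mixed volumes as curvature
integrals and Reilly's variation formula \cite{Re} are then quoted. Liang and Liu
\cite[Section 2]{LL} have recently obtained the pointwise formula more quickly by
expanding minors, again in terms of Newton transformations.

The purpose of this paper is to prove \eqref{main}, under the same hypotheses,
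with all of these steps replaced by one change of variables (see Lemma
\ref{steiner} and Theorem \ref{pol}). Suppose that a vector field $X$ points along
the anisotropic normal on the boundary of a convex body $K$. For small $s>0$ the
map $x\mapsto x+sX(x)$ sends $K$ onto $K$ together with a collar of variable
thickness. The volume of the image is a polynomial in $s$. Computed from the
inside, its coefficients are the integrals of $S_j(DX)$; computed in the collar,
they are curvature integrals. The choice $X=\nabla(\frac12F^2)(\nabla u)$ gives
the Hessian integral, and the choice $X=\nabla F(\nabla u)$ gives both the mixed
volumes of the sublevel sets and their derivatives. Whether $DX$ is symmetric is
irrelevant.

The concluding step, which combines the H\"older and Aleksandrov--Fenchel
inequalities on each level set, is that of Talenti and Tso and is also used in
\cite{DGX}. The idea of reading Hessian operators as coefficients of the volume
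of an image under $x\mapsto x+s\nabla u(x)$ underlies the Steiner formulas of
Colesanti \cite{Co} and of Colesanti and Hug \cite{CH}. Anisotropic normal
coordinates and the associated local Steiner formula are also well known; see Hug
and Last \cite{HL}. Our contribution is to combine these two computations so that
they supply everything the Talenti--Tso step needs.

In \cite{DGX} equality in \eqref{main} is asserted to hold exactly when $\Omega$
is a Wulff ball and $u$ is anisotropic radial. The ``only if'' part is false as
stated, even for the Euclidean norm. Plateaus allow non-concentric level sets,
as Brothers and Ziemer \cite{BZ} observed for the Dirichlet integral, and for
$k=n$ there are extremals whose level sets are not balls. Theorem \ref{pol} gives
the exact condition for equality. Theorem \ref{rigid} recovers radial symmetry
under the Brothers--Ziemer condition and, if $k=n$, a necessary condition on the
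minimum set. Both hold for every strictly convex $u$.

Section 2 contains the background material and the volume computation. Section 3
contains the proof of \eqref{main}. Section 4, which is not needed for the
inequality, deals with the symmetry of extremals and the counterexamples.

\section{A Steiner formula for Lipschitz vector fields}

\subsection{Preliminaries on norms and curvatures}

Throughout, $n\ge2$ and $F\in C^3(\R^n\setminus\{0\})$ is a \emph{strongly convex
norm}: it is convex, positively $1$-homogeneous and positive away from the
origin, and $\nabla^2(\frac12F^2)$ is positive definite there. It need not be
even. We set
\[
 F^o(x)=\sup_{\xi\neq0}\frac{\langle x,\xi\rangle}{F(\xi)},\qquad
 \W=\{F^o\le1\},\qquad \kappa_n=|\W|.
\]
A \emph{Wulff ball} is a set $a+r\W$ with $r\ge0$, or the interior of such a set
when we speak of a domain. The body $\W$ is strictly convex, has $C^2$ boundary
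and has support function $F$. Its only boundary point with outer normal $\xi$ is
$\nabla F(\xi)$, and $\langle\nabla F(\xi),\xi\rangle=F(\xi)$. The matrix
$\nabla^2F(\xi)$ annihilates $\xi$ and is positive definite on $\xi^\perp$.

For any square matrix $A$, the invariants $S_j(A)$ are defined by
\[
 \det(I+sA)=\sum_{j\ge0}S_j(A)\,s^j .
\]

Let $K$ be a convex body (a compact convex set with interior points) with $C^2$
boundary and outer unit normal $\nu$. Its \emph{anisotropic normal} is
$\nu_F=\nabla F(\nu)$. The differential $d\nu_F=\nabla^2F(\nu)\circ d\nu$ maps the
tangent space $\nu^\perp$ into itself. Its eigenvalues $\kappa_F$ are the
\emph{anisotropic principal curvatures}, and we write
$S_j(\kappa_F)=S_j(d\nu_F)$. As $d\nu_F$ is the product of a positive definite
and a positive semidefinite symmetric operator, $S_j(\kappa_F)\ge0$ for all $j$,
and $S_{n-1}(\kappa_F)$ is a positive multiple of the Gauss curvature.

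\subsection{Mixed volumes}

The mixed volumes $W_j(K)$ of a nonempty compact convex set $K$ with $\W$, and
its mean radii $\zeta_j(K)$, are defined by
\begin{equation}\label{mixed}
 |K+s\W|=\sum_{j=0}^n\binom nj W_j(K)\,s^j\quad(s\ge0),\qquad
 \zeta_j(K)=\Big(\frac{W_j(K)}{\kappa_n}\Big)^{\frac1{n-j}}\quad(j<n).
\end{equation}
They are monotone under inclusion and continuous in the Hausdorff metric
\cite[Section 5.1]{Sc}. Clearly $W_0(K)=|K|$, $W_n(K)=\kappa_n$ and
$\zeta_j(a+r\W)=r$. As in the earlier proofs, we use the following classical
form of the Aleksandrov--Fenchel inequality; see
\cite[Theorems 7.3.1 and 7.6.8]{Sc}. The equality statement applies because $\W$
is smooth.

\begin{prop}[Aleksandrov--Fenchel]\label{AF}
If $K$ is a convex body and $0\le i<j\le n-1$, then $\zeta_i(K)\le\zeta_j(K)$,
with equality if and only if $K$ is a Wulff ball.
\end{prop}

\subsection{The volume computation}

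\begin{lem}\label{steiner}
Let $K$ be a convex body with $C^2$ boundary. Let $X\colon K\to\R^n$ be
Lipschitz, with $X=f\nu_F$ on $\partial K$ for a positive function $f$. Then
\begin{equation}\label{flux}
 \int_KS_j(DX)\,dx=\frac1j\int_{\partial K}f^j\,S_{j-1}(\kappa_F)F(\nu)\dH,
 \qquad 1\le j\le n.
\end{equation}
If $f\equiv1$, then also
\begin{equation}\label{unit}
 \int_KS_j(DX)\,dx=\binom nj W_j(K),\qquad 0\le j\le n.
\end{equation}
\end{lem}

\begin{proof}
For $y\notin K$, the function $F^o(y-\cdot)$ has a unique minimum point $x$ on
$K$, since $\W$ is strictly convex. It is characterized by $x\in\partial K$ and
$y=x+\tau\nu_F(x)$ with $\tau>0$, and the minimum value is $\tau$. Thus
$(x,\tau)\mapsto x+\tau\nu_F(x)$ is a $C^1$ bijection from
$\partial K\times(0,\infty)$ onto $\R^n\setminus K$. Its Jacobian is
$F(\nu)\det(I+\tau\,d\nu_F)$, because $I+\tau\,d\nu_F$ preserves $\nu^\perp$ and
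$\langle\nu_F,\nu\rangle=F(\nu)$. This is positive, so the map is a
diffeomorphism. In these coordinates the graph $\{\tau=sf(x)\}$, $s>0$, separates
$\R^n$ into two components, the bounded one being
\[
 D_s=K\cup\{x+\tau\nu_F(x):\ x\in\partial K,\ 0<\tau<sf(x)\}.
\]

Extend $X$ to a Lipschitz map on $\R^n$ and let $0<s<1/\operatorname{Lip}X$. By
the contraction principle, $\mathrm{id}+sX$ is a bi-Lipschitz homeomorphism of
$\R^n$, and its Jacobian is positive a.e. It maps $\partial K$ onto the graph
above, hence it maps $\inte K$ onto $D_s$. Therefore
\[
 \int_K\det(I+sDX)\,dx=|D_s|
 =|K|+\int_{\partial K}\int_0^{sf}\det(I+\tau\,d\nu_F)\,d\tau\;F(\nu)\dH .
\]
Comparing the coefficients of $s^j$ gives \eqref{flux}. If $f\equiv1$, then
$D_s=\inte(K+s\W)$, and comparison with \eqref{mixed} gives \eqref{unit}.
\end{proof}

\section{Symmetrization and the anisotropic Hessian integral}

\subsection{Integrals over level sets}

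Fix $k\in\{1,\dots,n\}$ and a bounded open convex set $\Omega\subset\R^n$. As in
\cite{DGX}, $\Phi_0(\Omega)$ is the class of functions
$u\in C^n(\Omega)\cap C(\overline\Omega)$ that vanish on $\partial\Omega$ and have
convex sublevel sets. Such functions are nonpositive. Leaving aside the trivial
case $u\equiv0$, we fix $u\in\Phi_0(\Omega)$ with $m=\min u<0$ and write, for
$m\le t\le0$,
\[
 K_t=\{x\in\overline\Omega:u(x)\le t\},\qquad \Sigma_t=\{u=t\},\qquad
 r(t)=\zeta_{k-1}(K_t).
\]
For $t<0$ the set $K_t$ is compact in $\Omega$. Hence the set $\Reg$ of regular
values of $u$ in $(m,0)$ is open, and by Sard's theorem it has full measure. For
$t\in\Reg$, $K_t$ is a convex body with $C^2$ boundary $\Sigma_t$ and normal
$\nu=\nabla u/|\nabla u|$.

Put
\[
 g=F(\nabla u),\qquad T=\nabla(\tfrac12F^2)(\nabla u),\qquad
 N=\nabla F(\nabla u)\quad(\text{where }\nabla u\ne0).
\]
Then $T=gN$ off the critical set, and on $\Sigma_t$, $t\in\Reg$, we have $N=\nu_F$
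and $g=|\nabla u|F(\nu)$. Both $g$ and $T$ are locally Lipschitz in $\Omega$,
because $F$ and $\nabla(\frac12F^2)$ are $1$-homogeneous and $C^1$ away from the
origin. The \emph{anisotropic $k$-Hessian operator} is
\[
 S_{k,F}[u]=S_k(DT).
\]
Since $DT=0$ a.e.\ on $\{T=0\}=\{\nabla u=0\}$, this agrees a.e.\ with the
definition in \cite{DGX}.

For $t\in\Reg$ we consider the nonnegative measure on $\Sigma_t$ given by
\[
 d\mu_t=\frac1{kc}\,S_{k-1}(\kappa_F)F(\nu)\dH,\qquad
 \text{where } c=\kappa_n\binom nk .
\]

\begin{prop}\label{three}
The function $r$ is of class $C^1$ on $\Reg$, and for $t\in\Reg$
\begin{align}
 \int_{\Sigma_t}g^k\,d\mu_t&=\frac1c\int_{K_t}S_{k,F}[u]\,dx,\label{a}\\
 \int_{\Sigma_t}d\mu_t&=\frac{W_k(K_t)}{\kappa_n},\label{b}\\
 \int_{\Sigma_t}g^{-1}\,d\mu_t&=r(t)^{n-k}\,r'(t).\label{c}
\end{align}
In particular $r'>0$ on $\Reg$.
\end{prop}

\begin{proof}
Identity \eqref{a} is \eqref{flux} with $X=T$, $f=g$ and $j=k$.

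Next let $[t_1,t_2]\subset\Reg$, and let $\delta>0$ be the minimum of $g$ on the
shell $\{t_1\le u\le t_2\}$. The field $X=T/\max\{g,\delta\}$ is Lipschitz on
$K_{t_2}$ and equals $N$ on the shell. So Lemma \ref{steiner} applies with
$f\equiv1$ on every $K_t$, $t_1\le t\le t_2$. For $j=k$, \eqref{flux} and
\eqref{unit} give \eqref{b}. For $j=k-1$, \eqref{unit} and the coarea formula give
\[
 \binom n{k-1}\big(W_{k-1}(K_t)-W_{k-1}(K_{t_1})\big)
 =\int_{K_t\setminus K_{t_1}}S_{k-1}(DN)\,dx
 =\int_{t_1}^t\int_{\Sigma_\tau}\frac{S_{k-1}(DN)}{|\nabla u|}\dH\,d\tau .
\]
The matrix $DN=\nabla^2F(\nabla u)\nabla^2u$ has range in $\nu^\perp$ and restricts
to $d\nu_F$ there, so $S_{k-1}(DN)=S_{k-1}(\kappa_F)$. The inner integral is thus
$kc\int g^{-1}d\mu_\tau$, and it is continuous in $\tau$ by the implicit function
theorem. Differentiating, and using $W_{k-1}(K_t)=\kappa_nr(t)^{n-k+1}$ and
$(n-k+1)\binom n{k-1}=k\binom nk$, we obtain \eqref{c}.
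\end{proof}

\subsection{The symmetrand}

\begin{defn}
Let $R=r(0)=\zeta_{k-1}(\overline\Omega)$, and for $0\le s\le R$ let
\[
 \rho(s)=\sup\{t\in[m,0]:r(t)\le s\},
\]
with $\sup\emptyset=m$. The \emph{$(k-1)$-symmetrand} of $u$ is the function
$u^*=u^*_{k-1,F}=\rho\circ F^o$ on $\Omega^*=\Omega^*_{k-1,F}=\{F^o<R\}$.
\end{defn}

Using $\overline{\{u<t\}}$ in place of $K_t$, as in \cite{DGX}, produces the same
function, because $K_t\subset\overline{\{u<t'\}}\subset K_{t'}$ for $t<t'$.

\begin{prop}\label{profile}
The function $r$ is strictly increasing, $\rho$ is absolutely continuous,
$\rho'=0$ a.e.\ outside $r(\Reg)$, and
\begin{equation}\label{subst}
 \int_0^Rs^{n-k}\rho'(s)^{k+1}\,ds=\int_m^0\frac{r(t)^{n-k}}{r'(t)^k}\,dt .
\end{equation}
\end{prop}

\begin{proof}
The function $r$ is nondecreasing and $r'>0$ on the dense open set $\Reg$. So $r$
is strictly increasing, $\rho(r(t))=t$, and $\rho$ is a $C^1$ diffeomorphism of
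$r(\Reg)$ onto $\Reg$. Consequently
\[
 \int_{r(\Reg)}\rho'\,ds=|\Reg|=-m=\rho(R)-\rho(0).
\]
Since $\rho$ is nondecreasing, this forces it to be absolutely continuous, with
$\rho'=0$ a.e.\ outside $r(\Reg)$. Now \eqref{subst} is the substitution $s=r(t)$
on $\Reg$.
\end{proof}

\subsection{The P\'olya--Szeg\H o inequality}

The derivatives of $u$ may be unbounded near $\partial\Omega$, and $u^*$ need not
be twice differentiable, so we first specify the meaning of the two sides of
\eqref{main}. For $\varepsilon\in(0,-m)$, Fubini's theorem gives
\[
 \int_\Omega(-u-\varepsilon)_+\,S_{k,F}[u]\,dx
 =\int_m^{-\varepsilon}\int_{K_t}S_{k,F}[u]\,dx\,dt .
\]
By \eqref{a} the inner integral is nonnegative for a.e.\ $t$. Hence the limit as
$\varepsilon\downarrow0$ exists in $[0,\infty]$; this is the \emph{anisotropic
Hessian integral}
\begin{equation}\label{Iu}
 I_{k,F}[u,\Omega]=c\int_m^0\int_{\Sigma_t}g^k\,d\mu_t\,dt .
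\end{equation}
It equals the Lebesgue integral $\int_\Omega(-u)S_{k,F}[u]\,dx$ whenever the latter
exists, by monotone convergence for the positive and negative parts. For the
symmetrand we use, as in \cite{DGX}, the radial expression
\begin{equation}\label{Istar}
 I_{k,F}[u^*,\Omega^*]=c\int_0^Rs^{n-k}\rho'(s)^{k+1}\,ds .
\end{equation}
The two definitions are consistent. If $\rho$ is $C^2$ with $\rho'(0)=0$, then
Lemma \ref{steiner} with the constant $f=\rho'(s)$ gives
$\int_{s\W}S_{k,F}[u^*]\,dx=c\,s^{n-k}\rho'(s)^k$ wherever $\rho'(s)>0$, and
integration against $\rho'(s)\,ds$ yields \eqref{Istar}.

\begin{thm}\label{pol}
Let $u\in\Phi_0(\Omega)$ and $1\le k\le n$. Then
\[
 I_{k,F}[u,\Omega]\ge I_{k,F}[u^*_{k-1,F},\Omega^*_{k-1,F}].
\]
Equality holds if $\Omega$ is a Wulff ball and $u$ is anisotropic radial about its
center. When the right-hand side is finite, equality holds if and only if, for
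a.e.\ $t\in(m,0)$:
\begin{itemize}
\item[(i)] for $k<n$, $K_t$ is a Wulff ball and $F(\nabla u)$ is constant on
$\Sigma_t$;
\item[(ii)] for $k=n$, $F(\nabla u)$ is constant on the part of $\Sigma_t$ where
the Gauss curvature is positive.
\end{itemize}
\end{thm}

\begin{proof}
Let $t\in\Reg$. By \eqref{b} we have $\mu_t(\Sigma_t)\ge r(t)^{n-k}$: this is
Proposition \ref{AF} if $k<n$, and the identity $W_n=\kappa_n$ if $k=n$.
H\"older's inequality and \eqref{c} now give
\begin{equation}\label{chain}
 r^{(n-k)(k+1)}\le\mu_t(\Sigma_t)^{k+1}
 \le\Big(\int_{\Sigma_t}g^{-1}d\mu_t\Big)^k\int_{\Sigma_t}g^k\,d\mu_t
 =(r^{n-k}r')^k\int_{\Sigma_t}g^k\,d\mu_t .
\end{equation}
That is, $\int g^k\,d\mu_t\ge r^{n-k}/(r')^k$. Integrating in $t$ and using
\eqref{Iu}, \eqref{subst} and \eqref{Istar}, we obtain the inequality.

Equality holds if \eqref{chain} is a chain of equalities for a.e.\ $t$, and the
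converse is true when the integrals are finite. The first inequality in
\eqref{chain} is an equality exactly when $k=n$ or $K_t$ is a Wulff ball. The second
is an equality exactly when $g$ is constant $\mu_t$-a.e. The density of $\mu_t$ is
everywhere positive if $K_t$ is a Wulff ball, and it is a positive multiple of the
Gauss curvature if $k=n$. As $g$ is continuous, this gives (i) and (ii).
Anisotropic radial functions satisfy these conditions, since $F(\nabla F^o)=1$.
\end{proof}

\section{Symmetry of the extremals}

\subsection{A rigidity result}

We use the condition of Brothers and Ziemer \cite{BZ} in the form
\begin{equation}\label{BZ}
 \big|\{x\in\Omega^*:\ \nabla u^*(x)=0,\ u^*(x)>m\}\big|=0 .
\end{equation}
The proof below integrates the derivative of the support function of $K_t$. For
the Euclidean Monge--Amp\`ere operator this device is also used in \cite{PoSa}.

\begin{thm}\label{rigid}
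Let $u\in\Phi_0(\Omega)$ satisfy \eqref{BZ} and
$I_{k,F}[u,\Omega]=I_{k,F}[u^*,\Omega^*]<\infty$. If $k=n$, assume also that the
minimum set $K_m$ is a Wulff ball, possibly a point. Then there is $a\in\R^n$ such
that $\Omega=a+\Omega^*$ and $u(x)=u^*(x-a)$.
\end{thm}

\begin{proof}
As $t\downarrow m$, the sets $K_t$ decrease to $K_m$ and $r(t)\to r(m)$. If $k<n$,
Theorem \ref{pol}(i) shows that $K_m$ is a limit of Wulff balls. So in all cases
$K_m=a+r(m)\W$ for some $a$. Moreover $\rho>m$ on $(r(m),R)$, so \eqref{BZ} and
Proposition \ref{profile} imply that $r(\Reg)$ has full measure in this interval.
Hence
\begin{equation}\label{ac}
 r(t)-r(m)=\int_m^tr'(\tau)\,d\tau,\qquad m\le t\le0 .
\end{equation}

Let $t\in\Reg$ be a level at which \eqref{chain} is a chain of equalities. By
\eqref{c}, $g=1/r'(t)$ on the part of $\Sigma_t$ with positive Gauss curvature.
The normals to this part include all regular values of the Gauss map, which are
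dense in the sphere by Sard's theorem. By compactness, for every unit vector
$\theta$ there is $x\in\Sigma_t$ with $\nu(x)=\theta$ and $g(x)=1/r'(t)$.

Fix $\theta$ and consider the nondecreasing function
$h(t)=\max_{y\in K_t}\langle y,\theta\rangle$. With $t$ and $x$ as above, the
function $y\mapsto h(u(y))-\langle y,\theta\rangle$ is nonnegative and vanishes at
$x$. If $h$ is differentiable at $t$, it follows that $h'(t)\nabla u(x)=\theta$,
and applying $F$ gives $h'(t)=F(\theta)r'(t)$. This holds for a.e.\ $t$. By
\eqref{ac},
\[
 h(t)\ge h(m)+\int_m^th'(\tau)\,d\tau=\langle a,\theta\rangle+r(t)F(\theta),
 \qquad m\le t\le0 .
\]
Since $\theta$ is arbitrary, $K_t\supset a+r(t)\W$. On the other hand
$|K_t|\le\kappa_nr(t)^n$ for $t>m$, by Proposition \ref{AF}. Thus $K_t=a+r(t)\W$
for all $t\in[m,0]$, which is the assertion.
\end{proof}

\begin{rem}\label{convex}
Suppose that every critical point of $u$ is a minimum point, as happens when $u$
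is convex. Then $\Reg=(m,0)$ and $u<0$ in $\Omega$, so $r$ is continuous on $[m,0]$
and $r(\Reg)=(r(m),R)$. Hence \eqref{BZ} holds. In particular, the equality
statement of \cite{DGX} is valid for every $k$ in the class of strictly convex
functions with finite Hessian integral.
\end{rem}

\subsection{Non-radial extremals}

Neither of the additional hypotheses of Theorem \ref{rigid} can be omitted. In
both examples $F$ is the Euclidean norm and $\nabla^2u$ is bounded, so the Hessian
integrals are finite.

\begin{exa}
Let $\phi\in C^\infty(\R)$ be nondecreasing, with $\phi=0$ on $(-\infty,0]$ and
$\phi=1$ on $[1,\infty)$. Let $|e|=1$, $\Omega=\{|x|<4\}$ and
\[
 u(x)=\phi(2|x-e|-1)+\phi(|x|-3)-2 .
\]
The set $K_t$ is a ball centered at $e$ if $t<-1$, and a ball centered at $0$ if
$t\ge-1$. On each regular level set $|\nabla u|$ is constant. So
$u\in\Phi_0(\Omega)$ gives equality in Theorem \ref{pol} for every $k$, but it is
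not radial about any point.
\end{exa}

\begin{exa}
Let $d$ be the distance from a solid ellipsoid that is not a ball. Let
$\Omega=\{d<1\}$ and $u=d^{\,n+1}-1$. Then $u$ is a convex function in
$\Phi_0(\Omega)$, so \eqref{BZ} holds by Remark \ref{convex}, and
$|\nabla u|=(n+1)d^{\,n}$ is constant on every level set. By Theorem
\ref{pol}(ii), equality holds for $k=n$, although $\Omega$ is not a ball.
\end{exa}

\end{document}
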